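\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\EE}{\mathbb E}\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Sym}{Sym}
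\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}

\title{The (almost) integral Chow ring of $\Mbar_3$ via pseudostable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pernice's presentation of the Chow ring of $\Mbar_3$ with $\ZZ[1/6]$-coefficients. The only curves we add to $\Mbar_3$ are cuspidal ones. Hyperelliptic curves and plane quartics are treated together, and all the relations are computed by hand.
\end{abstract}

\maketitle

\section*{Introduction}

The rational Chow ring of the moduli space of stable curves was determined by Mumford in genus $2$ \cite{Mum} and by Faber in genus $3$ \cite{Fab}. The integral theory of Edidin and Graham \cite{EG} also sees the automorphisms of the curves, and is harder to compute. The integral Chow ring of $\Mbar_2$ is due to Larson \cite{Lar}, with a second proof in \cite{DLV}. That of $\Mbar_{2,1}$ is due to Di Lorenzo, Pernice and Vistoli \cite{DLPV}.

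In genus $3$, Pernice found the Chow ring of $\Mbar_3$ with $\ZZ[1/6]$-coefficients in a series of four papers \cite{Per1,Per2,Per3,Per4}. We know of no other proof of his theorem. Two recent works over $\mathbb C$ treat related stacks. Bishop \cite{Bis} computes the integral Chow ring of $\mathcal M_3$. Ascher and Lee \cite{AL} compute the rational Chow ring of Hacking's stack of plane quartics, whose coarse space is that of pseudostable curves of genus $3$.

Our aim is to reprove Pernice's theorem by a much shorter route. Let $\lambda_i$ be the Chern classes of the Hodge bundle and $H$ the class of the closure of the hyperelliptic locus. Let $\delta_j$ be the class of the locus of curves with at least $j$ separating nodes; thus $\delta_2$ and $\delta_3$ are Pernice's $\delta_{1,1}$ and $\delta_{1,1,1}$. Put
\[
\Lambda=\ZZ[1/6],\qquad S=\Lambda[\lambda_1,\lambda_2,\lambda_3,\delta_1,\delta_2,\delta_3,H].
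\]
Define $\eta=(H+\lambda_1+\delta_1)/2$, and define $c_1,c_2,c_3\in S$ by
\begin{equation}\label{eq:change}
\begin{aligned}
\lambda_1&=c_1-\delta_1,\qquad \lambda_2=c_2-(c_1+\eta)\delta_1+\delta_2,\\
\lambda_3&=c_3-(c_2+c_1\eta+\eta^2)\delta_1+(c_1+2\eta)\delta_2-\delta_3 .
\end{aligned}
\end{equation}
Then $H=2\eta-c_1$ and $S=B[\delta_1,\delta_2,\delta_3]$, where $B=\Lambda[c_1,c_2,c_3,\eta]$. Finally, set
\begin{gather*}
b_1=c_1+\eta,\qquad b_2=c_2+\eta^2,\qquad b_3=c_3+c_1\eta^2,\qquad u=c_1^2-2c_2,\\
g_3=H\eta(H+\eta),\qquad g_4=H(b_3-\eta b_2),\\
r_3=7b_3-(9c_1+5\eta)b_2+3b_1(c_1^2+\eta^2),\qquad r_4=(5c_1-\eta)c_3-6c_1\eta u,\\
\gamma_2=\lambda_1^2-2\lambda_2,\qquad
\gamma_3=\delta_1(\delta_1+\eta)^2-(3\delta_1+4\eta)\delta_2+3\delta_3,\qquad
\gamma_4=\eta^2\delta_2+\delta_1\delta_3 .
\end{gather*}

\begin{maintheorem}[Pernice]
Over a field of characteristic different from $2,3,5,7$, the Chow ring of $\Mbar_3$ with $\ZZ[1/6]$-coefficients is the quotient of $S$ by the following $15$ relations:
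\begin{itemize}
\item in codimension $2$: \ $\gamma_2$;
\item in codimension $3$: \ $\gamma_3,\ g_3,\ r_3,\ \delta_1b_2,\ \delta_2b_1$;
\item in codimension $4$: \ $\gamma_4,\ g_4,\ r_4,\ ub_2,\ \delta_1b_3,\ \delta_2b_2,\ \delta_3c_1,\ \delta_3H$;
\item in codimension $5$: \ $\delta_2b_3$.
\end{itemize}
\end{maintheorem}

At the end of the paper we check that these generate the same ideal as the polynomials listed in \cite{Per4}. The proof also shows that $ub_2$ can be omitted.

\subsection*{Pseudostable curves and the strategy of the proof}

Pernice enlarges $\Mbar_3$ by allowing all singularities $A_r$ with $r\le7$. He patches together five strata, one of which is described by covers of twisted curves, and then computes the classes of ten loci which have to be removed. We allow only cusps, and we stratify only by the number of elliptic tails. Three observations make this work.

First, the top Chern class of the normal bundle of a stratum is monic in a variable coming from the tails. It is therefore not a zero divisor, whatever the Chow ring of the rest of the curve may be.

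Second, the open stratum is Schubert's stack of pseudostable curves \cite{Sch}. All of these curves, hyperelliptic or not, are complete intersections of type $(2,4)$ in $\PP(1,1,1,2)$.

Third, we never classify the complete intersections with singularities worse than cusps. The Chow group of the locus of \emph{all} non-nodal singular points is a cyclic module. The part of that locus lying over pseudostable curves is a stack of pointed curves of genus $2$, whose Chow ring is easy. Comparing the two gives the remaining relations from a single application of Porteous' formula.

Several ingredients are borrowed. Cuspidal stable curves, pinching, and the plan of patching and then excising the cusps come from \cite{DLPV}; for patching see also \cite{DLV}. The description of pointed genus $2$ curves by sextics also appears in \cite{DLPV}. Proposition~\ref{prop:cusps} is modelled on the treatment of cusps in \cite[Section 2]{Per4}. Equations \eqref{eq:change} are a form of the comparison between stable and pseudostable $\lambda$-classes in \cite{CGRVW}. The $(2,4)$ model is classical (see \cite{ML}), and excision through incidence varieties follows \cite{Vis,DLFV}. No result of \cite{Per1,Per2,Per3,Per4} is used.

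\subsection*{Outline of the paper}

Section~\ref{sec:1} sets up the stratification. Section~\ref{sec:2} deals with the curves left after removing at least one tail, and Section~\ref{sec:3} with the open stratum. In Section~\ref{sec:4} we patch the strata, remove the cusps, and compare the result with \cite{Per4}.

\section{Preliminaries and strategy}\label{sec:1}

The base field $k$ has characteristic $0$ or greater than $7$. All stacks are quotient stacks, and $\CH$ denotes the Chow group of \cite{EG} tensored with $\Lambda$. Besides the usual formalism of \cite{Ful,EG}, we use three standard facts.
\begin{itemize}
\item Pullback along an affine bundle (a torsor under a vector bundle) is an isomorphism.
\item If $X\to Y$ is an $\fS_n$-torsor with $n\le3$, then $\CH(Y)=\CH(X)^{\fS_n}$.
\item Call a proper representable morphism a \emph{$\Lambda$-envelope} if each nonempty fibre over a field-valued point has a closed point of degree at most $4$. Since these degrees are units in $\Lambda$, the pushforward is then surjective onto the Chow group of the image.
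\end{itemize}
We need the following form of the patching technique.

\begin{lemma}\label{lem:patch}
Let a smooth stack $X$ be the disjoint union of smooth strata $X_0,\dots,X_m$, with each $X_i\cup\dots\cup X_m$ closed. Let $R\subset\CH(X)$ be a subring which contains every $[\overline X_i]$ and surjects onto every $\CH(X_i)$. Then $R=\CH(X)$. If moreover no $[\overline X_i]|_{X_i}$ is a zero divisor, then $\CH(X)\to\prod_i\CH(X_i)$ is injective.
\end{lemma}

\begin{proof}
Let $x$ be the pushforward of a class $\tilde x$ on $X_i\cup\dots\cup X_m$, and choose $y\in R$ with $y|_{X_i}=\tilde x|_{X_i}$. Then $x-y[\overline X_i]$ is supported on the later strata, so $R=\CH(X)$ by induction. Also $x|_{X_i}=\tilde x|_{X_i}\cdot[\overline X_i]|_{X_i}$. Under the last hypothesis, $x|_{X_i}=0$ therefore forces $\tilde x|_{X_i}=0$, and $x$ itself is supported on the later strata.
\end{proof}

\subsection*{Cuspidal stable curves}

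Let $\Mt_{g,n}$ be the stack of connected $n$-pointed curves of genus $g$ with only nodes and cusps, distinct smooth markings, and $\omega(\sum p_i)$ ample. We recall some facts from \cite[Sections 1--2]{DLPV} and from deformation theory.

The stack $\Mt_{g,n}$ is a smooth quotient stack with a Hodge bundle, and it contains $\Mbar_{g,n}$ as an open substack. The singular points of a curve deform independently. Near a cusp, a family is \'etale locally $y^2=x^3+ax+b$, and its \emph{cusp scheme} is $x=y=a=b=0$. The cusp scheme is finite and unramified over the base. For a family with local equation $F$ in a smooth surface, it is cut out by $F$, $dF$ and the Hessian determinant.

The Weierstrass form gives $\Mt_{1,1}=[\mathbb A^2/\gm]$ with weights $4$ and $6$. So its Chow ring is $\Lambda[t]$, where $t$ is both the $\lambda$-class and the $\psi$-class, and the cuspidal curve has class $24t^2$.

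The next lemma is a special case of a result of Catanese \cite{Cat}.

\begin{lemma}\label{lem:bpf}
Let $C$ be a connected curve of positive genus with only nodes and cusps. Then $\omega_C$ is globally generated if and only if $C$ has no separating node.
\end{lemma}

\begin{proof}
By duality, $p$ is a base point if and only if $\dim\Hom(\mathfrak m_p,\cO_C)\ge2$. If $p$ is singular, this is the space of functions on the normalization at $p$, so the condition says that $p$ is a separating node. If $p$ is smooth, the condition gives a function whose only pole is a simple pole at $p$. This function maps the component through $p$ isomorphically to $\PP^1$ and is constant on the other components. That component is not all of $C$, and each of its nodes is separating.
\end{proof}

\subsection*{The stratification}

For $0\le n\le3$, let $\cZ_n\subset\Mt_{3-n,n}$ be the open substack of curves without separating nodes. Thus $\cZ_0$ is the stack of pseudostable curves of genus $3$, and $\cZ_3$ is a point.

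A separating node of a curve in $\Mt_3$ cuts off an irreducible curve of genus $1$, a \emph{tail}. Distinct tails are disjoint, and we call the rest of the curve its \emph{core}. Hence the stratum $\cS_n\subset\Mt_3$ of curves with exactly $n$ separating nodes is smooth, and gluing is an $\fS_n$-torsor
\[
\xi_n\colon\cZ_n\times\Mt_{1,1}^{\,n}\longrightarrow\cS_n .
\]
The curves with a separating node form a normal crossing divisor. Along $\xi_n$ its branches have normal classes $d_i=-\psi_i-t_i$. Writing $e_j$ for the elementary symmetric functions, we get
\begin{equation}\label{eq:delta}
\xi_n^*\delta_j=e_j(d_1,\dots,d_n).
\end{equation}

Instead of attaching a tail at a marking $p$ of a curve $D$, one can \emph{pinch} $p$ to a cusp, replacing $\cO_D$ by the subsheaf of functions whose derivative vanishes at $p$. This works in families \cite[Section 2.2]{DLPV}.

\begin{lemma}\label{lem:pinch}
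For $n\le2$, pinching the last marking identifies $\cZ_{n+1}$ with the cusp scheme of the universal curve over $\cZ_n$.
\end{lemma}

\begin{proof}
Along a section of the cusp scheme, a family is \'etale locally the constant family $y^2=x^3$. Blowing up the section normalizes it, and the preimage of the section is $2p$ for a unique smooth section $p$. This is inverse to pinching, and neither operation affects separating nodes.

The dualizing sheaf of the pinched curve pulls back to $\omega_D(2p)$. So the two stability conditions can differ only if $p$ lies on a smooth rational component with at most one other special point. That would force a separating node, or a curve of genus $0$ with at most two markings, and neither occurs.
\end{proof}

Let $\sigma_n\in\CH^2(\cZ_n)$ be the pushforward of $[\cZ_{n+1}]$, with $\sigma_3=0$. Let $\nu_n\colon\cZ_n\to\cZ_0$ be the $\fS_n$-invariant morphism which pinches all the markings.

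Let $\EE$ and $\FF$ be the bundles on $\Mt_3$ with fibres $H^0(\omega)$ and $H^0(\omega^2)$. Let $\EE_D$ and $\FF_D$ be the bundles on $\cZ_n$ with fibres $H^0(\omega_D)$ and $H^0(\omega_D^2(2\sum p_i))$. They have ranks $3-n$ and $6-n$.

\begin{lemma}\label{lem:hodge}
We have
\begin{align*}
c(\nu_n^*\EE)&=c(\EE_D)\textstyle\prod(1-\psi_i),& c_1(\nu_n^*\FF)&=c_1(\FF_D)-2\textstyle\sum\psi_i,\\
c(\xi_n^*\EE)&=c(\EE_D)\textstyle\prod(1+t_i),& c_1(\xi_n^*\FF)&=c_1(\FF_D)+2\textstyle\sum t_i .
\end{align*}
\end{lemma}

\begin{proof}
On the pinched curve, the fibre of $\omega$ at the $i$-th new cusp is $\omega_D(2p_i)|_{p_i}$, of class $-\psi_i$. The sections of $\omega$ and $\omega^2$ vanishing at these cusps form $\EE_D$ and $\FF_D$. By a rank count, evaluation at the cusps is surjective.

On the glued curve, the Hodge bundle is the sum of those of the core and the tails. Restriction to the core maps $\xi_n^*\FF$ onto $\FF_D$. The kernel is the sum, over the tails $T_i$, of the lines $H^0(\omega_{T_i}^2(p_i))=H^0(\omega_{T_i}^2)$.
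\end{proof}

\subsection*{Strategy of the computation}

Define $B\to\CH(\cZ_0)$ by $c_i\mapsto c_i(\EE)$ and $H\mapsto c_1(\FF)-4c_1(\EE)$. Let $I_n$ be the kernel of its composite with $\nu_n^*$, so that
\[
I_0\subset I_1\subset I_2\subset I_3 .
\]
We will show that $\CH(\cZ_n)=B/I_n$ and compute these ideals, obtaining $I_0$ from $I_1$. Lemma~\ref{lem:patch} will then give $\CH(\Mt_3)=S/(I_0+\delta_1I_1+\delta_2I_2+\delta_3I_3)$. Removing the cusps will add $\gamma_2,\gamma_3,\gamma_4$.

\section{The cores of genus at most two}\label{sec:2}

\begin{proposition}\label{prop:cores}
For $n=1,2,3$ the map $B\to\CH(\cZ_n)$ is surjective, and $\psi_i=\eta$ for all $i$. Moreover
\[
I_1=(b_2,b_3,g_3,r_3),\qquad I_2=I_1+(b_1),\qquad I_3=I_2+(c_1,H),
\]
and $\sigma_n=24\big(c_1(\EE_D)^2-2c_2(\EE_D)\big)$.
\end{proposition}

\begin{proof}
\emph{The case $n=1$.} By Lemma~\ref{lem:bpf}, an unpointed curve in $\Mt_2$ without separating nodes is a double cover $y^2=f$ of $\PP^1$ under its canonical map. Here $f\in\Sym^6\EE_D\otimes(\det\EE_D)^{-2}$ is any sextic with no root of multiplicity at least $4$. Contraction and stabilization \cite{Knu} change a curve only near the marking. So they identify $\cZ_1$ with the complement of the cusps in the universal curve over this stack of sextics.

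Move the marked point over $(1:0)$ and write $f=\sum f_ix_0^{6-i}x_1^i$. Then $f_0=s^2$, where $s$ is the value of $y$ at the point. Hence $\cZ_1$ is open in the quotient of $\mathbb A^7$, with coordinates $s,f_1,\dots,f_6$, by a Borel subgroup of $\GL_2$. For Chow groups we may replace this group by its torus. The ambient ring is then $\Lambda[\psi,\mu]$, where $\psi=\psi_1$ and $\mu$ are the Chern roots of $\EE_D$. The divisor $s=0$ has class $2\psi-\mu$, and $f_i=0$ has class $(4-i)\psi+(i-2)\mu$.

We must remove two loci. The first is the linear space $s=f_1=f_2=0$, where the marked point lies over a root of multiplicity at least $3$. It contributes the relation $2\psi(2\psi-\mu)(3\psi-\mu)$.

The second is the locus where $f$ has a root of multiplicity at least $4$. Off the first locus, this root is unique, rational over the field of definition, and different from $(1:0)$. So the corresponding incidence variety is a $\Lambda$-envelope there. It is open in the affine space with coordinates $\rho,s,f',f''$, via
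\[
f=(x_0-\rho x_1)^4(s^2x_0^2+f'x_0x_1+f''x_1^2).
\]
Its Chow ring is generated by $\psi$ and $\mu$, so only its fundamental class contributes.

To compute this class, let $z=c_1(\cO(1))$ on the $\PP^1$-bundle, and put $z'=\psi+\mu-z$. The scheme of roots of multiplicity at least $m$ has class $\prod_{i<m}((4-i)z+(i-2)z')$. A polynomial $\varphi(z,z')$ pushes forward to $(\varphi(\psi,\mu)-\varphi(\mu,\psi))/(\psi-\mu)$. For $m=3$ this gives $\sigma_1=24(\psi^2+\mu^2)$. For $m=4$ the extra factor is $z+z'=\psi+\mu$. Therefore
\[
\CH(\cZ_1)=\Lambda[\psi,\mu]\big/\big(\psi(2\psi-\mu)(3\psi-\mu),\ (\psi+\mu)(\psi^2+\mu^2)\big).
\]

Filtering $\FF_D$ by the order of the pole at the marking gives $\Sym^2\EE_D$ and two line bundles, of classes $\psi$ and $0$. Thus $c_1(\FF_D)=4\psi+3\mu$. Lemma~\ref{lem:hodge} now yields
\[
c_1=\mu,\qquad c_2=-\psi^2,\qquad c_3=-\mu\psi^2,\qquad H=2\psi-\mu,\qquad\eta=\psi .
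\]
These formulas identify $B/(b_2,b_3)$ with $\Lambda[\psi,\mu]$. They identify $g_3$ and $r_3/3$ with the two relations above.

\emph{The case $n=2$.} Now $\omega_D$ is trivial by Lemma~\ref{lem:bpf}, so $\psi_1=\psi_2=c_1(\EE_D)=:\psi$. The pencil $|p_1+p_2|$ presents $D$ as $y^2=x^4+a_2x^2+a_3x+a_4$, with the markings at infinity. Thus $\cZ_2=[(\mathbb A^3\smallsetminus0)/\gm]$ with weights $2,3,4$, and $\CH(\cZ_2)=\Lambda[\psi]/(\psi^3)$.

We have $\eta=\psi$ by pullback from $\cZ_1$, and $c_1=-\psi$ by Lemma~\ref{lem:hodge}. In $B/(b_1,b_2,b_3)=\Lambda[\eta]$ we have $g_3=12\eta^3$, which determines $I_2$. The cusp scheme is parametrized by the line of polynomials $(x-\rho)^3(x+3\rho)$, where $\rho$ has weight $1$. Its origin pushes forward to the origin of $\mathbb A^3$. So $\psi\sigma_2=24\psi^3$ in $\CH_{\gm}(\mathbb A^3)=\Lambda[\psi]$, and $\sigma_2=24\psi^2$.

\emph{The case $n=3$.} Here $\cZ_3$ is a point, and $(b_2,b_3,c_1,H)$ is the ideal of all elements of $B$ without constant term.
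\end{proof}

\section{The Chow ring of the stack of pseudostable curves}\label{sec:3}

\subsection*{Complete intersections}

\begin{lemma}\label{lem:ci}
Let $C$ be a geometric point of $\cZ_0$, with canonical ring $R=\bigoplus_j H^0(\omega_C^j)$. The cokernel of $\Sym^2R_1\to R_2$ has dimension at most $1$. If $y\in R_2$ spans this cokernel, then $R$ is the quotient of the polynomial ring on $R_1$ and $y$ by a regular sequence of degrees $2$ and $4$.
\end{lemma}

\begin{proof}
The ring $R$ is Cohen--Macaulay of dimension $2$ with canonical module $R(1)$, hence Gorenstein. By Lemma~\ref{lem:bpf}, two general elements of $R_1$ form a regular sequence. By Riemann--Roch, the quotient by them has dimension $1$ in degrees $0,1,2,3$ and vanishes in higher degrees. It is Gorenstein, so its degree $3$ part is the product of its parts of degrees $1$ and $2$. Hence $R$ is generated by $R_1$ and one element of degree $2$.

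The kernel of the resulting presentation is Gorenstein of height $2$, so it is a complete intersection by Serre's theorem \cite[Corollary 21.20]{Eis}. The Hilbert series gives the degrees.
\end{proof}

Let $\cB$ be the stack of triples $(E,L,M)$ of vector bundles of ranks $3,1,1$, and put $N=\det E\otimes L\otimes M^{-1}$. Let $A=\Sym(E\oplus L)$, with $E$ in degree $1$ and $L$ in degree $2$. Let $\cV^+\to\cB$ be the vector bundle of pairs
\[
Q\colon M\to A_2,\qquad F\colon N\to A_4 .
\]
Write $y$ for the variable of degree $2$. Let $h$ be the coefficient of $y$ in $Q$, and let $a$ be the coefficient of $y^2$ in $F$.

Let $\cU^+\subset\cV^+$ be the open substack where $(h,a)\neq(0,0)$ and $\{Q=F=0\}\subset\Proj A$ is a curve with only nodes and cusps. The first condition says that the curve misses the vertex of $\Proj A$. By the choice of $N$, adjunction gives a canonical isomorphism $\omega\simeq\cO(1)$. So $\omega$ is ample and globally generated, and we obtain a morphism $\cU^+\to\cZ_0$ under which $\EE$ pulls back to $E$. Set
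\[
\cV=\{a\neq0\}\subset\cV^+,\qquad\cU=\cU^+\cap\cV .
\]
Let $\cH\subset\cZ_0$ be the zero scheme of the determinant of $\Sym^2\EE\to\FF$.

\begin{lemma}\label{lem:compare}
The substack $\cH$ is a smooth irreducible divisor, the closure of the locus of smooth hyperelliptic curves. On $\cU$ we have $c_1(L)=\eta$. For $T=\cZ_0$ and $T=\cZ_1$, the pullback $\CH(T)\to\CH(T\times_{\cZ_0}\cU)$ is an isomorphism.
\end{lemma}

\begin{proof}
Consider the vector bundle $\Hom(L,\FF)$ over $\cZ_0\times B\gm$. Let $\cY$ be the open substack where $\Sym^2\EE\oplus L\to\FF$ is surjective.

We claim that $\cU^+\to\cY$ is an affine bundle. By Lemma~\ref{lem:ci}, over $\cY$ the canonical algebra is a quotient of $A$. Its ideal is generated by line subbundles $M\subset A_2$ and $N'\subset A_4/MA_2$. There is exactly one isomorphism $N\simeq N'$ for which adjunction returns the given identification $\cO(1)=\omega$. The only remaining datum is a lifting of $N\to A_4/MA_2$ to $A_4$. This proves the claim.

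In particular $\cU^+\to\cZ_0$ is smooth and surjective. The preimage of $\cH$ is $\{h=0\}$, which gives the first assertion.

Put $\varepsilon=c_1(L)-\eta$. The sequence $0\to M\to\Sym^2\EE\oplus L\to\FF\to0$ gives $c_1(M)=c_1(L)-H$, hence $c_1(N)=2\eta$. So the divisor $\{a=0\}\subset\cU^+$ has class $2\varepsilon$, and $\varepsilon=0$ on $\cU$.

On $\cH$, the cokernel of $\Sym^2\EE\to\FF$ is a line bundle $L_0$. A point of $\cY$ over $\cH$ consists of an isomorphism $L\simeq L_0$ and a lifting of it to $\FF$. Hence $\{h=0\}\to\cH$ is a composite of affine bundles. As $\{h=0\}\subset\cU$, we conclude that $c_1(L_0)=\eta$ on $\cH$.

Now base change everything to $T$. The ring $\CH(T\times_{\cZ_0}\cU)$ is obtained from $\CH(T\times B\gm)=\CH(T)[\varepsilon]$ by two excisions.
\begin{itemize}
\item The complement of $\cY$ is the kernel of $\Hom(L,\FF)\to\Hom(L,L_0)$ over $\cH\times B\gm$. The classes supported on it are multiples of $\varepsilon$, because $c_1(L_0)-c_1(L)=-\varepsilon$.
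\item The divisor $\{a=0\}$ is an affine subbundle of $\cU^+\to\cY$ over the open substack $\{h\ne0\}$, because adding $yQ$ to $F$ adds $h$ to $a$. So every class on it is a restriction, and removing it kills exactly the ideal $(\varepsilon)$.
\end{itemize}
The resulting ring is $\CH(T)[\varepsilon]/(\varepsilon)=\CH(T)$.
\end{proof}

On $\cV$, the coefficient $a$ identifies $N$ with $L^2$, so $M=\det E\otimes L^{-1}$. Completing the square, we can write uniquely
\[
Q=h(y+e)-q,\qquad F=(y+e)^2-f,
\]
where $e,q,f$ are ternary forms of degrees $2,2,4$. So $\cV$ is a vector bundle over $B(\GL_3\times\gm)$, and $\CH(\cV)=B$ with $c_i=c_i(E)$ and $\eta=c_1(L)$. By Lemma~\ref{lem:compare}, the map $B\to\CH(\cZ_0)$ is surjective and
\[
I_0=\ker\big(\CH(\cV)\to\CH(\cU)\big).
\]
From now on we write $y$ for $y+e$.

Let $\PP\to\cV$ be the $\PP^2$-bundle with tautological quotient $E\to\cO(1)$, and let $\zeta=c_1(\cO(1))$. Then
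\[
\CH(\PP)=B[\zeta]/(\zeta^3-c_1\zeta^2+c_2\zeta-c_3).
\]
Pushforward to $\cV$ takes the coefficient of $\zeta^2$ in the basis $1,\zeta,\zeta^2$. Hence the pushforwards of all multiples of a class form the ideal generated by its three coefficients.

The complement of the vertex in $\Proj A$ is the total space $Y$ of $\cO(2)\otimes L^{-1}$ over $\PP$. Put
\[
w=2\zeta-\eta,\qquad\alpha=2\zeta+\eta-c_1 .
\]
The divisors $Q=0$ and $F=0$ in $Y$ have classes $\alpha$ and $2w$. Their intersection $\cC$ is finite over $\PP$. Since $F=0$ is a double cover of $\PP$, the class $[\cC]$ pushes forward to $2\alpha$.

\subsection*{The relations from singular conics}

Let $\widetilde\Sigma\subset\PP$ be the locus where $h=0$ and the point of the plane is both a singular point of $q$ and a zero of $f$. Let $\Sigma\subset\cV$ be its image.

Then $\Sigma$ is disjoint from $\cU$. Indeed, consider the point of the curve above such a point. Either its embedding dimension is $3$, or $df\neq0$. In the second case we can take local coordinates $f,v$ on the plane. Then $y,v$ are local coordinates on the surface $y^2=f$, and $q\in(y^2,v)^2$. So the point is not a smooth point, a node or a cusp.

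\begin{lemma}\label{lem:sigma}
The classes supported on $\Sigma$ form the ideal $(g_3,g_4)$ of $B$.
\end{lemma}

\begin{proof}
A fibre of $\widetilde\Sigma\to\cV$ is the intersection of a linear space with a quartic, so this map is a $\Lambda$-envelope. The conditions defining $\widetilde\Sigma$ are linear and independent. Thus its Chow ring is generated by $B[\zeta]$, and its class is $2Hw\,c_3(E\otimes\cO(1)\otimes M^{-1})$.

If $\zeta,x_2,x_3$ are the Chern roots of $E$, the last factor equals $\alpha\theta$, where $\theta=(\eta-x_2)(\eta-x_3)$. The class $\theta$ is a monic quadratic polynomial in $\zeta$, and $(\zeta-\eta)\theta=b_3-\eta b_2$. Since
\[
w\alpha=\eta(H+\eta)+(\zeta-\eta)(4\zeta+4\eta-2c_1),
\]
we get $[\widetilde\Sigma]=2g_3\theta+2g_4(4\zeta+4\eta-2c_1)$. The coefficients of this class generate $(g_3,g_4)$.
\end{proof}

\subsection*{The relations from non-nodal points}

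We now work over $\cV'=\cV\smallsetminus\Sigma$, and all differentials are relative to $\cV'$. Suppose that $dQ=0$ at a point of $\cC$. Then $h=0$ and $q$ is singular there, so $f\ne0$ there. Moreover $q$ has rank $2$, because a line of singular points would meet $f=0$. So the point is a node, and $dF\neq0$. In particular, the Jacobian matrix of $(Q,F)$ never has rank $0$ on $\cC$.

Let $J\subset\cC$ be the scheme where the Jacobian has rank $1$. On $J$, the second derivative is a quadratic form on the kernel of the Jacobian with values in its cokernel. By adjunction, its discriminant is a section of $\cO(2)$. Let $W\subset J$ be the zero scheme of this section. Its points are the points of the fibres of $\cC\to\cV'$ which are neither nodes nor smooth points of a curve. We have just seen that $dQ\ne0$ on $W$.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item The $B[\zeta]$-module $\CH(W)$ is generated by $[W]$.
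\item The pushforward of $[W]$ to $\PP|_{\cV'}$ is $4(6u\zeta^2+v_3\zeta+v_4)$, where
\[
v_3=14c_3+(2\eta-6c_1)c_2+\eta(\eta-c_1)(2\eta-c_1),\qquad v_4=(5c_1-\eta)c_3 .
\]
\item The morphism $W\to\cV'$ is a $\Lambda$-envelope.
\end{enumerate}
\end{lemma}

\begin{proof}
At each point of $\PP(1,1,1,2)$ other than the vertex, forms of degree $2$ realize all $1$-jets and forms of degree $4$ realize all $2$-jets. We use this in (1) and (2).

(1) Let $T$ be the stack over $\cB$ of pairs $(Q,p)$, where $p$ is not the vertex, $Q(p)=0$ and $dQ(p)\ne0$. It is open in an iterated vector bundle over the $\PP^2$-bundle of $E$. So its Chow ring is generated by $\zeta$ and the Chern classes of $E,L,M$, all of which lie in $B[\zeta]$ once pulled back to $W$.

Let $\Omega$ be the cotangent space at $p$ of the surface $Q=0$, and let $N_1=\cO(4)\otimes N^{-1}$. The forms $F$ whose restriction to this surface is singular at $p$ form a vector bundle over $T$. Taking the Hessian maps this bundle onto $\Sym^2\Omega\otimes N_1$. The stack $W$ is open in the preimage of the cone $K$ of degenerate quadratic forms. It therefore suffices to show that $[K]$ generates $\CH(K)$ over $\CH(T)$.

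Let $\widetilde K$ be the total space of $\ell^2\otimes N_1$ over the $\PP^1$-bundle of lines $\ell\subset\Omega$. The map $\widetilde K\to K$ is an isomorphism away from the vertex and a projective bundle over the vertex, hence a $\Lambda$-envelope. As $2$ is invertible, $\CH(\widetilde K)$ is generated over $\CH(T)$ by $1$ and the class $2c_1(\ell)+c_1(N_1)$ of the zero section. The zero section is contracted, so it pushes forward to $0$.

(2) By the remark on jets, $\cC$ and $J$ are smooth and $J$ has codimension $2$ in $\cC$. By the description in (1), $W$ is a divisor in $J$. Porteous' formula \cite[Theorem 14.4]{Ful} says that $[J]$ is the degree $2$ part of
\[
\frac{c(\Omega_{Y/\cV})}{(1-\alpha)(1-2w)}
=\frac{\big(1+(c_1-3\zeta)+(c_2-2c_1\zeta+3\zeta^2)\big)(1-w)}{(1-\alpha)(1-2w)} .
\]
This part is $P=7\zeta^2-(c_1+4\eta)\zeta+c_2-c_1\eta+2\eta^2$. Hence $[W]=2\zeta P\cap[\cC]$, which pushes forward to $4\zeta\alpha P$. Reducing with the cubic relation for $\zeta$, we find
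\[
\alpha P=(5c_1-\eta)\zeta^2+(c_1^2+c_1\eta-12c_2)\zeta+14c_3+(\eta-c_1)(c_2-c_1\eta+2\eta^2).
\]
Multiplying by $\zeta$ and reducing once more gives $\zeta\alpha P=6u\zeta^2+v_3\zeta+v_4$.

(3) Take a field-valued point of $\cV'$ over which $W$ is nonempty. Recall that the characteristic is $0$ or at least $11$, so field extensions of degree at most $9$ are separable.

Suppose $h\ne0$. The fibre of $\cC$ is then the plane quartic $q^2=h^2f$. If the equation is zero, every point of the plane lies in $W$. If the quartic has a multiple component, a line not contained in the quartic meets that component in a point of degree at most $4$. If the quartic is geometrically reduced, its three partial derivatives cut out a finite scheme, of length at most $9$ by B\'ezout's theorem. This scheme has length at least $2$ at each geometric point of $W$, so the points of $W$ have degree at most $4$.

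Suppose $h=0$. The points of $W$ then correspond to the zeros of $f$ of order at least $3$ on the conic $q=0$. If $f$ has finitely many zeros on the conic, they form a scheme of length $8$, and the points of $W$ have degree at most $2$. Otherwise, since we are outside $\Sigma$, the conic is smooth and $f$ vanishes on it. A smooth conic has a point of degree at most $2$.
\end{proof}

\begin{proposition}\label{prop:ps}
We have $\CH(\cZ_0)=B/I_0$, where $I_0=(g_3,g_4,r_3,r_4,ub_2,ub_3)$. Moreover $\sigma_0=24u$.
\end{proposition}

\begin{proof}
The part $W_\cU$ of $W$ lying over $\cU$ is the cusp scheme. By Lemma~\ref{lem:pinch} it equals $\cZ_1\times_{\cZ_0}\cU$. So Lemmas~\ref{lem:compare} and~\ref{lem:W}(2) give $\sigma_0=24u$, and Lemma~\ref{lem:compare} with Proposition~\ref{prop:cores} gives $\CH(W_\cU)=B/I_1$. On $W_\cU$, the class $\zeta$ is that of the fibre of $\omega$ at the cusp, so $\zeta=-\psi_1=-\eta$.

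The map $W\smallsetminus W_\cU\to\cV'\smallsetminus\cU$ is a surjective $\Lambda$-envelope. Therefore the image of $I_0$ in $\CH(\cV')=B/(g_3,g_4)$ is the pushforward of the kernel of $\CH(W)\to\CH(W_\cU)$.

By Lemma~\ref{lem:W}(1), the $B$-module $\CH(W)$ is generated by
\[
[W],\qquad(\zeta+\eta)[W],\qquad(\zeta+\eta)(\zeta-b_1)[W].
\]
These restrict to $1,0,0$ in $B/I_1$. So the kernel is generated by $I_1[W]$ and the last two classes. By Lemma~\ref{lem:W}(2), the three classes push forward to
\[
24u,\qquad4(6b_1u+v_3)=4(2r_3+g_3),\qquad4\big(v_4-6(b_2+c_1\eta)u\big)=4(r_4-6ub_2).
\]
Thus $I_0=(g_3,g_4,r_3,r_4-6ub_2)+uI_1$. The statement follows from $I_1=(b_2,b_3,g_3,r_3)$.
\end{proof}

\section{The Chow ring of $\Mbar_3$ and the comparison with Pernice's result}\label{sec:4}

\subsection*{Adding the elliptic tails}

Map $S$ to $\CH(\Mt_3)$ by $\lambda_i\mapsto c_i(\EE)$, $\delta_j\mapsto[\overline\cS_j]$ and $H\mapsto[\overline\cH]$. By Proposition~\ref{prop:cores}, $d_i=-\eta-t_i$, and $\fS_n$ acts trivially on $\CH(\cZ_n)=B/I_n$. Together with \eqref{eq:delta}, this gives
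\begin{equation}\label{eq:strata}
\CH(\cS_n)=(B/I_n)[d_1,\dots,d_n]^{\fS_n}=(B/I_n)[\delta_1,\dots,\delta_n].
\end{equation}

\begin{lemma}\label{lem:restrict}
Under \eqref{eq:strata}, the composite $S\to\CH(\Mt_3)\to\CH(\cS_n)$ is the quotient map by $I_n$ and the $\delta_j$ with $j>n$.
\end{lemma}

\begin{proof}
The divisor of the determinant of $\Sym^2\EE\to\FF$ is $\overline\cH+m\overline\cS_1$ for some integer $m$. Thus $H=c_1(\FF)-4\lambda_1-m\delta_1$ on $\Mt_3$. Lemma~\ref{lem:hodge} then gives
\[
\xi_n^*H=\nu_n^*H+(2-m)\textstyle\sum d_i .
\]
To find $m$, fix a smooth curve of genus $2$ with a marked point which is not a Weierstrass point, and attach a varying stable tail. None of these curves has an involution with quotient of genus $0$, so this family misses $\overline\cH$. Hence $(2-m)t=0$ in $\CH^1(\Mbar_{1,1})=\Lambda t$, and $m=2$.

So $\xi_n^*H=\nu_n^*H$. Next, Lemma~\ref{lem:hodge} and $\psi_i=\nu_n^*\eta$ give
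\[
c(\xi_n^*\EE)=c(\nu_n^*\EE)\prod_{i=1}^n\Big(1-\frac{d_i}{1-\nu_n^*\eta}\Big).
\]
The parts of degrees $1,2,3$ of this identity are the equations \eqref{eq:change}. The first of them shows that $c_1$, and hence $\eta$, restricts as claimed. The other two then show the same for $c_2$ and $c_3$.
\end{proof}

\begin{proposition}\label{prop:tilde}
The ring $\CH(\Mt_3)$ embeds in $\prod_n\CH(\cS_n)$, and
\[
\CH(\Mt_3)=S/(I_0+\delta_1I_1+\delta_2I_2+\delta_3I_3).
\]
\end{proposition}

\begin{proof}
For $n\geq1$, the class $\delta_n$ is a polynomial variable in \eqref{eq:strata}, so it is not a zero divisor. By Lemmas~\ref{lem:restrict} and~\ref{lem:patch}, we get the embedding and the surjectivity of $S\to\CH(\Mt_3)$.

Write an element of $S$ as a polynomial in the $\delta_j$ with coefficients in $B$. Consider a monomial whose largest index is $n$, with $n=0$ for the constant term. The element vanishes on all strata if and only if the coefficient of each such monomial lies in $\bigcap_{m\ge n}I_m=I_n$.
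\end{proof}

\subsection*{Removing the cusps}

\begin{proposition}\label{prop:cusps}
The kernel of $\CH(\Mt_3)\to\CH(\Mbar_3)$ is the ideal $(\gamma_2,\gamma_3,\gamma_4)$.
\end{proposition}

\begin{proof}
Let $\iota\colon\cK\to\Mt_3$ be the cusp scheme of the universal curve. A curve has at most three cusps, so $\iota$ is a $\Lambda$-envelope of $\Mt_3\smallsetminus\Mbar_3$, and the kernel is the image of $\iota_*$. Since singularities deform independently, $\cK$ is smooth and $\iota$ is transverse to the strata.

Let $d\in\CH^1(\cK)$ be the class of the divisor where the marked cusp lies on a tail. Let $\delta'_j$ be the class of the locus with at least $j$ tails not containing the marked cusp. Then $\delta_j=\delta'_j+d\delta'_{j-1}$, with $\delta_0'=1$ and $\delta_3'=0$. Hence
\[
\delta_1'=\delta_1-d,\qquad\delta'_2=d^2-\delta_1d+\delta_2,\qquad d^3-\delta_1d^2+\delta_2d-\delta_3=0 .
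\]

Stratify $\cK$ by the number $n\le2$ of tails not containing the marked cusp, and by whether that cusp lies on the core or on a tail. By Lemma~\ref{lem:pinch}, the strata are the quotients by $\fS_n$ of
\[
\cZ_{n+1}\times\Mt_{1,1}^{\,n}\qquad\text{and}\qquad\cZ_{n+1}\times B\gm\times\Mt_{1,1}^{\,n}.
\]
Their closures have classes $\delta_n'$ and $d\delta'_n$. As in \eqref{eq:strata}, their Chow rings are generated by $B$, $d$ and the $\delta'_j$. By Lemma~\ref{lem:patch}, the ring $\CH(\cK)$ is generated by $S$ and $d$. So it is generated as an $S$-module by $1$, $d$ and $\delta'_2$.

By transversality, the pushforwards of these generators pull back along $\xi_n$ to
\[
\sigma_n+24\sum_it_i^2,\qquad24\sum_id_it_i^2,\qquad\sigma_n\delta_2+24\sum_it_i^2\,e_2(d_j:j\neq i).
\]
The first is $24\gamma_2$, by the formulas for $\sigma_n$ in Propositions~\ref{prop:cores} and~\ref{prop:ps}. The second is $24\sum d_i(d_i+\eta)^2$, which is $24\gamma_3$ by Newton's identities. The third is $0$ for $n\le1$, is $24\eta^2\delta_2$ for $n=2$, and is $24\delta_1\delta_3$ for $n=3$, where $\eta=0$. In each case it equals $24\gamma_4$. By the embedding in Proposition~\ref{prop:tilde}, the three pushforwards are $24\gamma_2$, $24\gamma_3$ and $24\gamma_4$.
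\end{proof}

\begin{proof}[Proof of the Theorem]
By Propositions~\ref{prop:tilde} and~\ref{prop:cusps}, the ideal of relations is
\[
I_0+\delta_1I_1+\delta_2I_2+\delta_3I_3+(\gamma_2,\gamma_3,\gamma_4).
\]
By Propositions~\ref{prop:cores} and~\ref{prop:ps}, it is generated by the fifteen listed elements together with $ub_3$, $\delta_3b_2$ and $\delta_3b_3$. Modulo $(\delta_1,\delta_2)$ we have $\gamma_2\equiv u$ and $\gamma_3\equiv3\delta_3$. So, for $i=2,3$, both $ub_i$ and $\delta_3b_i$ lie in $(\gamma_2,\gamma_3,\delta_1b_i,\delta_2b_i)$. The three extra generators are therefore redundant, and so is $ub_2$.
\end{proof}

\subsection*{Comparison with Pernice's relations}

Pernice's fifteen polynomials are written out in \cite[Remark 4.2]{Per4}. Three of them contain misprints in the version of March 2023, which we correct as follows.
\begin{itemize}
\item In $k_1(1)$, the terms $\frac12H^2+H\delta_1^2$ should be $\frac14H^2+H\delta_1$.
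\item In $\delta_{1,1}^c$, the term $\delta_{1,1,1}$ should be $\delta_1\delta_{1,1,1}$, as in \cite[Proposition 3.1]{Per4}.
\item In $k_h$, the missing sign before $\frac12\lambda_2H^2$ is a minus.
\end{itemize}

\begin{corollary}
With these corrections, Pernice's polynomials generate the ideal of relations of $\CH(\Mbar_3)$. The relation $[\cA_4]$ follows from the others.
\end{corollary}

\begin{proof}
Substituting \eqref{eq:change} and $H=2\eta-c_1$, we find
\begin{gather*}
k_1(1)=\delta_1b_2,\qquad k_{1,1}(2)=2\delta_2b_1,\qquad k_{1,1,1}(1)=\delta_3c_1,\qquad k_{1,1,1}(4)=\delta_3H,\\
k_{1,1}(1)=-\delta_2b_2+(\delta_1+\eta-c_1)\delta_2b_1,\qquad
k_1(2)=\delta_1b_3-\delta_1^2b_2+2\delta_1\delta_2b_1-\delta_3c_1 .
\end{gather*}
These six generate $\mathfrak n=(\delta_1b_2,\delta_1b_3,\delta_2b_1,\delta_2b_2,\delta_3c_1,\delta_3H)$. Modulo $\mathfrak n$, the same substitution gives
\begin{gather*}
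[\cA_2]\equiv24\gamma_2,\qquad\delta_1^c\equiv24\gamma_3,\qquad\delta_{1,1}^c\equiv24\gamma_4,\qquad
k_{1,1}(3)\equiv\delta_2b_3+\tfrac13b_2\gamma_3,\\
[\cA_3^1]\equiv2g_3,\qquad k_h\equiv g_4,\qquad[\cA_3]\equiv8r_3,\\
m(1)\equiv8r_4+16\eta r_3-52g_4-\tfrac29(321c_1+119H)g_3,\\
[\cA_4]\equiv16\eta r_3-56g_4-\tfrac{40}{81}b_1g_3 .
\end{gather*}
This system is triangular with diagonal coefficients invertible in $\Lambda$. Hence the fourteen polynomials other than $[\cA_4]$ generate the same ideal as our fourteen relations other than $ub_2$, and $[\cA_4]$ lies in that ideal.
\end{proof}

\begin{thebibliography}{CGRVW}

\bibitem[AL]{AL} K. Ascher and D. Lee, \emph{Chow and cohomology rings of moduli stacks of plane quartics}, arXiv:2605.20045.

\bibitem[Bis]{Bis} E. Bishop, \emph{The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$}, arXiv:2611.06014.

\bibitem[Cat]{Cat} F. Catanese, \emph{Pluricanonical Gorenstein curves}, in Enumerative geometry and classical algebraic geometry, Progr. Math. 24, Birkh\"auser, 1982.

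\bibitem[CGRVW]{CGRVW} R. Cavalieri, J. Gallegos, D. Ross, B. Van Over and J. Wise, \emph{Pseudostable Hodge integrals}, arXiv:2201.04585.

\bibitem[DLFV]{DLFV} A. Di Lorenzo, D. Fulghesu and A. Vistoli, \emph{The integral Chow ring of the stack of smooth non-hyperelliptic curves of genus three}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[DLPV]{DLPV} A. Di Lorenzo, M. Pernice and A. Vistoli, \emph{Stable cuspidal curves and the integral Chow ring of $\Mbar_{2,1}$}, Geom. Topol. 28 (2024); arXiv:2108.03680.

\bibitem[DLV]{DLV} A. Di Lorenzo and A. Vistoli, \emph{Polarized twisted conics and moduli of stable curves of genus two}, preprint, 2021.

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[Fab]{Fab} C. Faber, \emph{Chow rings of moduli spaces of curves I: the Chow ring of $\Mbar_3$}, Ann. of Math. 132 (1990), 331--419.

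\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Knu]{Knu} F. Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983), 161--199.

\bibitem[Lar]{Lar} E. Larson, \emph{The integral Chow ring of $\overline M_2$}, Algebr. Geom. 8 (2021).

\bibitem[ML]{ML} M. Mendes Lopes, \emph{The relative canonical algebra for genus three fibrations}, Ph.D. thesis, University of Warwick, 1989.

\bibitem[Mum]{Mum} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem[Per1]{Per1} M. Pernice, \emph{The moduli stack of $A_r$-stable curves}, preprint, 2023.

\bibitem[Per2]{Per2} M. Pernice, \emph{Hyperelliptic $A_r$-stable curves (and their moduli stack)}, preprint, 2023.

\bibitem[Per3]{Per3} M. Pernice, \emph{The (almost) integral Chow ring of $\Mt_3^7$}, arXiv:2303.05493.

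\bibitem[Per4]{Per4} M. Pernice, \emph{The (almost) integral Chow ring of $\Mbar_3$}, arXiv:2303.13614.

\bibitem[Sch]{Sch} D. Schubert, \emph{A new compactification of the moduli space of curves}, Compositio Math. 78 (1991), 297--313.

\bibitem[Vis]{Vis} A. Vistoli, \emph{The Chow ring of $\mathcal M_2$}, Invent. Math. 131 (1998), 635--644.

\end{thebibliography}

\end{document}
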